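\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\wo}{\mathsf o}
\newcommand{\wh}{\mathsf h}
\newcommand{\wv}{\mathsf v}
\newcommand{\wz}{\mathsf z}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\area}{area}
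\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\df}{def}

\title[Markov-monodromy triples]{Markov-monodromy triples over Laurent polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Banaian and Gyoda classified the triples in $SL(2,\ZZ[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}])$ which have traces $-k_1,-k_2,-k_3$, whose product is a triangular matrix built from the generalized Markov invariant, and whose $(1,2)$-entries form a cluster. For generic $k_i$, including $k_1=k_2=k_3=k$ for every positive integer $k\neq2$, we give a classification which assumes no cluster structure. The $(1,2)$-entries are unrestricted, and the Markov invariant is replaced by any Laurent polynomial, in any number of variables, whose Newton polytope has dimension at least two. Up to Hurwitz moves, every such triple comes from a monomial specialization of the initial cluster, followed by at most one partial mutation. In particular, the cluster conditions in the definitions of cluster Markov-monodromy triples and cluster generalized Cohn triples are redundant for these parameters.
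\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

All positive integer solutions of the Markov equation
\[
a^2+b^2+c^2=3abc
\]
arise from $(1,1,1)$ by Vieta jumps. Hurwitz \cite{Hur} showed that the coefficient is essentially forced: if $a^2+b^2+c^2=mabc$ has a solution in coprime positive integers, with $m\in\ZZ$, then $m=3$. Gyoda and Matsushita \cite{GM} extended the theory of Vieta jumps to the quadratic form
\[
q(a,b,c)=a^2+b^2+c^2+k_1bc+k_2ca+k_3ab .
\]
When one starts from three indeterminates, these jumps become the mutations of a generalized cluster algebra $\mathcal A(k_1,k_2,k_3)$ in the sense of Chekhov and Shapiro \cite{CS}. Each cluster solves $q(a,b,c)=\mathscr Mabc$, where $\mathscr M=q(x_1,x_2,x_3)/x_1x_2x_3$.

Cohn \cite{Cohn} realized Markov triples as entries of triples of matrices, and these were classified in \cite{Aig}. Gyoda, Maruyama and Sato \cite{GMS} studied the case $k_1=k_2=k_3$ and introduced a second kind of matrix triple. Banaian and Gyoda \cite{BG} lifted both kinds to Laurent polynomials. Put
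\[
T_m=\begin{bmatrix}-1&0\\m&-1\end{bmatrix}.
\]
A \emph{cluster Markov-monodromy (CMM) triple} consists of $X,Y,Z\in SL(2,\ZZ[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}])$ with $XYZ=T_{\mathscr M}$, such that the $(1,2)$-entries form a cluster and the matrix containing its $i$th variable has trace $-k_i$. \emph{Cluster generalized Cohn (CGC) triples} are an equivalent notion. The classification in \cite[Theorems 4.13, 4.16, 5.9 and 5.12]{BG} places each of these triples in a unique binary tree. Its proof follows the given cluster back to the initial one, so the cluster structure is an input.

In this paper, we recover the cluster structure from the matrices alone. We work with \emph{generic} parameters (Definition \ref{def:generic}). For nonnegative integers, this means that no $k_i$ is $2$, at most one is $0$, and $q$ is nondegenerate. Our main results are the following.
\begin{itemize}
\item Let $m$ be any Laurent polynomial, in any number of variables, whose Newton polytope has dimension at least two. We classify all triples with traces $-k_i$ and product $T_m$, and thereby all $m$ which occur (Theorem \ref{thm:main}). After Hurwitz moves, two of the $(1,2)$-entries are monomials and the third divides their exchange polynomial.
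\item For $m=\mathscr M$, every such triple is a CMM triple. Hence the four classification theorems of \cite{BG} hold without their cluster hypotheses (Corollary \ref{cor:cluster}).
\item Every individual CMM or CGC matrix belongs to a triple, and so appears in the trees (Corollary \ref{cor:single}).
\end{itemize}
The first two statements are false when two of the $k_i$ vanish (Example \ref{ex:pell}). We do not obtain a classification in that case, which includes the ordinary Markov equation.

Several related questions have been studied. Evans, Veselov and Winn \cite[Conjecture 2.1]{EVW} conjectured a description of the Laurent polynomial solutions when all $k_i=0$ and $m=\mathscr M$. Polynomial solutions in one variable are treated in \cite{CKV}, and Chen and Huang \cite{CH} determined the mutation invariants of $\mathcal A(k_1,k_2,k_3)$. Geometrically, a triple gives an \'etale map from a torus to a log Calabi--Yau surface. We use the description of such surfaces by blow-ups from \cite{GHK}. Birational maps of tori which preserve the volume form were described by Blanc \cite{Bl}, but our maps may have any degree. As in the work of Diller and Lin \cite{DL}, we study them through a piecewise linear map of the plane. Intersection theory and an Euler characteristic count bound the bending of this map from below, while convexity bounds it from above. The bounds are compatible only in the cases listed in our theorem.

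The article is organized as follows. In Section \ref{sec:triples}, we state the classification. Section \ref{sec:surface} constructs the map to the surface and its piecewise linear counterpart. The lower and upper bounds come from Sections \ref{sec:base} and \ref{sec:farey}, respectively. In Section \ref{sec:proof}, we prove the classification and its corollaries. Finally, Section \ref{sec:ordinary} discusses the ordinary Markov equation.

\section{Monodromy Triples}\label{sec:triples}

Let $K$ be a subfield of $\CC$ and let $\Lcal=K[x_1^{\pm1},\dots,x_N^{\pm1}]$. By a \emph{monomial} we mean a unit of $\Lcal$. We write $\Newt(g)$ for the Newton polytope of $g$.

\begin{definition}\label{def:generic}
A triple $(k_1,k_2,k_3)\in K^3$ is \emph{generic} if
\begin{itemize}
\item[(G1)] no $k_i^2-4$ is a square in $K$,
\item[(G2)] $\Delta:=k_1^2+k_2^2+k_3^2-k_1k_2k_3-4\neq0$, and
\item[(G3)] at most one $k_i$ is zero.
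\end{itemize}
\end{definition}

For example, $(k,k,k)$ is generic over $\QQ$ for every positive integer $k\neq2$. The parameters are assumed to be generic until Section \ref{sec:ordinary}.

\begin{definition}
A \emph{monodromy triple of level $m\in\Lcal$} is a triple $(X,Y,Z)$ in $SL(2,\Lcal)$ with $XYZ=T_m$ whose traces are $-k_1,-k_2,-k_3$ in some order. Its \emph{entries} are the $(1,2)$-entries $(a,b,c)$. The \emph{Hurwitz moves} are
\begin{equation}\label{eq:moves}
(X,Y,Z)\mapsto(X,YZY^{-1},Y),\qquad (X,Y,Z)\mapsto(Y,Y^{-1}XY,Z)
\end{equation}
and their inverses.
\end{definition}

These are the moves which generate the trees of \cite{BG}. When we discuss a single triple, we renumber the $k_i$ so that its traces appear in order.

\begin{lemma}\label{lem:entries}
Let $(X,Y,Z)$ be a monodromy triple with $(1,1)$-entries $\xi,\eta,\zeta$.
\begin{itemize}
\item[(1)] We have $q(a,b,c)=mabc$ and
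\begin{equation}\label{eq:linear}
b\xi-a\eta=c+k_2a,\quad c\eta-b\zeta=a+k_3b,\quad a\zeta-c\xi=b+k_1c-mac.
\end{equation}
\item[(2)] The moves \eqref{eq:moves} change the entries to $(a,c',b)$ and $(b,a',c)$, where $c'=mab-k_1b-k_2a-c$ and $a'=mbc-k_2c-k_3b-a$ are the Vieta jumps. A composite of moves changes them to $(b,c,a)$.
\item[(3)] The entries have no common zero in $(\CC^*)^N$, and none of them is $0$.
\end{itemize}
\end{lemma}

\begin{proof}
Comparing $(1,2)$-entries in $XY=T_mZ^{-1}$, $YZ=X^{-1}T_m$ and $Y=X^{-1}T_mZ^{-1}$ gives \eqref{eq:linear}. Multiplying these equations by $c,a,b$ and adding gives $q(a,b,c)=mabc$. For (2), use \eqref{eq:linear} together with $YZY^{-1}=X^{-1}T_mY^{-1}$ and $Y^{-1}XY=Y^{-1}T_mZ^{-1}$. The second move followed by the inverse of the first gives $(Y,Z,T_m^{-1}XT_m)$, which has entries $(b,c,a)$.

At a common zero the matrices are triangular, so $k_i=\lambda_i+\lambda_i^{-1}$ with $\lambda_1\lambda_2\lambda_3=1$. This forces $\Delta=0$. Finally, $a=0$ gives $b^2+k_1bc+c^2=0$, and hence $b=c=0$ by (G1).
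\end{proof}

\begin{proposition}\label{prop:root}
Let $a,b$ be monomials, let $c\in\Lcal$ divide $a^2+k_3ab+b^2$, and let $f\in\Lcal$. Then $m=q(a,b,c)/abc$ lies in $\Lcal$, and there is a unique monodromy triple with traces $(-k_1,-k_2,-k_3)$, entries $(a,b,c)$ and $\xi=f$. Its level is $m$.
\end{proposition}

\begin{proof}
The first assertion is clear. The first two equations of \eqref{eq:linear} determine $\eta,\zeta\in\Lcal$, and the third then holds. The traces and determinants now determine $X,Y,Z$ over the fraction field. By \eqref{eq:linear}, the matrices $XY$ and $T_mZ^{-1}$ both have first row $(k_3+\zeta,\,c)$ and $(2,2)$-entry $-mc-\zeta$. They have determinant $1$ and $c\neq0$, so they are equal. Since $a,b$ are units, $X$ and $Y$ are defined over $\Lcal$, and hence so is $Z$.
\end{proof}

We call these triples, for all orderings of the $k_i$, \emph{root triples}. If $c$ is a monomial, a root triple is obtained from an initial CMM triple \cite[Proposition 5.4]{BG} by substituting monomials for the variables and an element of $\Lcal$ for the free parameter. A general $c$ contains only some of the factors of the exchange polynomial, and we regard it as the result of a \emph{partial mutation}.

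\begin{theorem}\label{thm:main}
Let $(k_1,k_2,k_3)$ be generic and let $m\in\Lcal$ satisfy $\dim\Newt(m)\geq2$. Every monodromy triple of level $m$ is obtained from a root triple by Hurwitz moves.
\end{theorem}

In particular, no level has a Newton polytope of dimension greater than two. The hypothesis on $m$ only excludes the product of a monomial with a polynomial in a single monomial.

\begin{example}
Partial mutations do occur. For $k_1=k_2=k_3=1$, we may take
\[
(a,b,c)=\bigl(x_1^2,\ x_2^2,\ x_3(x_1^2+x_1x_2+x_2^2)\bigr).
\]
Here $c'=x_3^{-1}(x_1^2-x_1x_2+x_2^2)$, and $\Newt(m)$ is a parallelogram.
\end{example}

\section{The Generalized Markov Surface}\label{sec:surface}

From now on, we fix a triple as in Theorem \ref{thm:main}.

\subsection{Fraction Labeling}
A \emph{slope} is a primitive vector of $\ZZ^2$ up to sign. We set $\langle s,s'\rangle=|\det(s,s')|$ and call $s,s'$ \emph{adjacent} if $\langle s,s'\rangle=1$. Three pairwise adjacent slopes form a \emph{Farey triangle}. Slopes fall into three classes modulo $2$, which we number $1,2,3$, and each triangle has one vertex in each class. We put $k_s=k_i$ for $s$ in class $i$.

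Place $a,b,c$ at the vertices of one triangle and perform a Vieta jump across each edge. This defines $a_s\in\Lcal$ for every slope. By Lemma \ref{lem:entries}, all $a_s$ are nonzero, and Theorem \ref{thm:main} amounts to finding two adjacent slopes at which $a_s$ is a monomial.

Set $A_s=ma_s$, so that $\dim\Newt(A_s)\geq2$. On any triangle we denote these functions by $A,B,C$. The value $C'$ across the edge opposite to $C$ satisfies
\begin{equation}\label{eq:vieta}
C+C'=AB-k_1B-k_2A,\qquad CC'=A^2+k_3AB+B^2.
\end{equation}

\begin{lemma}\label{lem:descent}
For every discrete valuation trivial on $\CC$, some $A_s$ has no pole.
\end{lemma}

\begin{proof}
Otherwise, choose a triangle whose pole orders $0<\alpha\leq\beta\leq\gamma$ have minimal sum. By \eqref{eq:vieta}, $\gamma'\leq2\beta-\gamma\leq\gamma$ and $\max(\gamma,\gamma')\geq\alpha+\beta$. Thus $\gamma>\beta$, and so $\gamma'<\gamma$, a contradiction.
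\end{proof}

\subsection{The Surface}\label{sub:surface}
By (G1) and (G2), the conic $q=0$ in $\PP^2$ is smooth and meets $abc=0$ in six distinct points. Let $\overline S$ be the blow-up at these points, and let $L_i^\pm$ be the exceptional curves over the $i$th coordinate line. Let $D=D_1+D_2+D_3$ and $E$ be the strict transforms of the coordinate lines and the conic. The surface $S=\overline S\setminus D$ parametrizes the solutions $(a,b,c,m)$ of $q=mabc$ with $(a,b,c)\neq0$, up to scaling. It has Euler characteristic $6$, and the functions $A,B,C$ present it as the minimal resolution of the cubic $q(A,B,C)=ABC$. The form
\[
\Omega=\dd\log(b/a)\wedge\dd\log(c/a)
\]
is regular and nowhere zero on $S$.

Vieta jumps are automorphisms of $S$ which preserve $E$ and change the sign of $\Omega$. Thus each Farey triangle gives a compactification of $S$ isomorphic to $\overline S$. The jump of $a$ blows up $D_2\cap D_3$ and contracts $D_1$; compare \cite{El}. The four classes
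\[
E,\qquad \epsilon_i=L_i^+-L_i^-\quad(i=1,2,3)
\]
have square $-2$ and form an orthogonal basis of the complement of the $D_i$ in $\operatorname{Pic}(\overline S)_\QQ$. Up to sign, they are independent of the triangle. Indeed, the jump of $a$ preserves $E,\pm\epsilon_2,\pm\epsilon_3$, and hence also $\pm\epsilon_1$.

We will need the conic fibration given by $t=A-k_1$. Put
\[
U=(t^2-4)B-(2k_3+k_2t)A,\qquad W=2C-tB+k_2A.
\]
The equation of the cubic gives
\begin{equation}\label{eq:pell}
U^2-(t^2-4)W^2=4A^2\delta(t),\qquad \delta(t)=t^2+k_2k_3t+k_2^2+k_3^2-4.
\end{equation}
The polynomial $\delta$ has distinct roots by (G1), and $\delta(-k_1)=\Delta\neq0$. The singular fibers in $\overline S$ over finite values of $t$ are as follows.
\begin{itemize}
\item The fiber $A=0$ is the chain $L_1^++E+L_1^-$.
\item Over each root of $\delta$ there is a pair of lines $\ell^++\ell^-$. Each line meets one of $L_2^\pm$ and one of $L_3^\pm$. Thus $\ell^\pm\cdot E=\ell^\pm\cdot\epsilon_1=0$ and $|\ell^\pm\cdot\epsilon_2|=|\ell^\pm\cdot\epsilon_3|=1$.
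\end{itemize}
Each of the fibers $t=\pm2$ meets $D$ in a single point. If $\delta(\pm2)\neq0$, its part in $S$ is an affine line, which we call a \emph{parabola}. Otherwise it consists of two disjoint affine lines, on which $W$ takes opposite nonzero constant values. Since $\delta(\pm2)=(k_2\pm k_3)^2$, condition (G3) says that for every slope at least one of these two fibers is a parabola.

By Lemma \ref{lem:entries}, our triple defines a morphism $\phi\colon(\CC^*)^N\to S$ over $K$.

\begin{proposition}\label{prop:two}
To prove Theorem \ref{thm:main}, we may assume that $N=2$ and that $\phi^*\Omega$ is a nonzero constant multiple of $\omega=\dd\log x_1\wedge\dd\log x_2$. In particular, $\phi$ is then \'etale.
\end{proposition}

\begin{proof}
Suppose that $\phi$ is not dominant. The normalization of $\CC[A,B,C]$ lies in $\Lcal\otimes_K\CC$, and by L\"uroth's theorem it is the coordinate ring of an open subset of $\mathbb A^1$. Its units are monomials, so it is $\CC[g^{\pm1}]$ for a monomial $g$, or a polynomial ring $\CC[g]$. In the first case $\Newt(A)$ lies on a line. In the second, some $A_s$ is constant by Lemma \ref{lem:descent}. Both are impossible.

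Hence $\phi^*\Omega\neq0$. This form is regular on the torus and has logarithmic poles at infinity, so it has constant coefficients in the $\dd\log x_i\wedge\dd\log x_j$. Its kernel is spanned by $N-2$ invariant vector fields, which annihilate all $A_s$. Thus the $A_s$ are supported on a saturated sublattice of rank two. Since $m$ divides $A$, the same holds for $m$ and all $a_s$ after we divide $m$ and multiply the $a_s$ by a suitable monomial.
\end{proof}

\subsection{Behavior at Infinity}
Write $\TT=(\CC^*)^2$. A primitive cocharacter $\rho$ determines a toric boundary divisor. Choose monomial coordinates $(x,z)$ in which this divisor is $x=0$.

\begin{lemma}\label{lem:boundary}
There are a slope $s$, integers $e,n\geq1$ and $0\neq\beta\in\CC[z^{\pm1}]$ with the following properties.
\begin{itemize}
\item[(1)] The function $A_s$ is regular along $x=0$, and $(A_s-k_s)|_{x=0}=\mu+\mu^{-1}$, where $\mu$ is a constant multiple of $z^{\pm n}$.
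\item[(2)] For $s'\neq s$, the function $A_{s'}$ has a pole of order $e\langle s,s'\rangle$ along $x=0$. Its leading coefficient is a monomial times $\beta^{\langle s,s'\rangle}$.
\item[(3)] We have $\phi^*\Omega=\pm en\,\omega$. Thus $d:=en$ is independent of $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:descent}, some $A=A_s$ is regular. Take any triangle containing $s$. If $B,C$ were both regular, then $\phi^*\Omega$ would have no pole along $x=0$. So one of them has a pole, and the equation
\[
B^2+C^2-tBC+A(k_3B+k_2C)+A^2=0
\]
shows that both have the same pole order $e$. It also shows that $\mu=(C/B)|_{x=0}$ satisfies $\mu+\mu^{-1}=t|_{x=0}$. Thus $\mu^{\pm1}$ are integral over $\CC[z^{\pm1}]$, and $\mu$ is a monomial. The residue of $\phi^*\Omega$ is $\pm(e+\ord_xA)\,\dd\log\mu$. Hence $\mu$ is nonconstant and $\ord_xA=0$, which proves (1) and (3).

Let $\beta$ be the leading coefficient of $B$. Applying the above to every triangle at $s$ proves (2) when $\langle s,s'\rangle=1$. The general case follows by induction on $\langle s,s'\rangle$, because the product is the dominant term in the first relation of \eqref{eq:vieta}.
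\end{proof}

\begin{proposition}\label{prop:trop}
The assignment $\rho\mapsto s$ is a bijection onto the set of slopes. Write $\rho_s,e_s,n_s,\beta_s$ for the corresponding data, and set
\[
\tau_s=\frac1{n_s}\sum_{p\in\CC^*}\ord_p\beta_s,\qquad I(s)=\sum_{s'}\tau_{s'}\langle s,s'\rangle^2 .
\]
Only finitely many $\tau_s$ are nonzero, and $2\area\Newt(A_s)=d\,I(s)$. Moreover, there is a positively homogeneous, piecewise linear, area-preserving homeomorphism $u\colon\RR^2/\pm1\to\RR^2$, bending only along slopes, such that
\begin{equation}\label{eq:bend}
u(s+\varepsilon s')+u(s-\varepsilon s')=(2-\varepsilon\tau_s)\,u(s)
\end{equation}
for adjacent $s,s'$ and small $\varepsilon>0$.
\end{proposition}

\begin{proof}
The pole order $H_s(\rho)$ of $A_s$ is a support function of $\Newt(A_s)$. A vector $v\in\RR^2/\pm1$ is determined by the numbers $\langle v,s\rangle$ for the three vertices $s$ of a triangle. By Lemma \ref{lem:boundary}, $\rho\mapsto es$ therefore extends to a rational piecewise linear map $\Phi\colon\RR^2\to\RR^2/\pm1$ with $H_s=\langle\Phi,s\rangle$.

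If $\rho\mapsto s$, the edge of $\Newt(A_s)$ with inner normal $\rho$ has the origin as its midpoint. A two-dimensional polygon has at most one such edge. Hence $\Phi$ induces a continuous injection from one circle of rays to the other, and it is a homeomorphism.

Let $\det(\rho_s,\rho')=1$ and let $s'$ be adjacent to $s$. The edges of $\Newt(A_s)$ and $\Newt(A_{s'})$ normal to $\rho_s$ have lattice lengths $2n_s$ and $n_s\tau_s$. For a suitable sign of $s'$, this gives
\[
\Phi(\rho_s\pm\varepsilon\rho')=(e_s+\varepsilon c_\pm)s\pm\varepsilon n_ss',\qquad c_++c_-=n_s\tau_s.
\]
So $\Phi$ multiplies areas by $d$, and $u=\sqrt d\,\Phi^{-1}$ satisfies \eqref{eq:bend}. Finally, for $s'\ne s$, the face of $\Newt(A_s)$ normal to $\rho_{s'}$ has lattice length $n_{s'}\tau_{s'}\langle s,s'\rangle$ and lattice distance $e_{s'}\langle s,s'\rangle$ from the origin. Summing over $s'$ gives the area.
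\end{proof}

\section{Base Points}\label{sec:base}

Let $V_s$ be the toric divisor of $\rho_s$. We call the zeros of $\beta_s$ on its open orbit \emph{base points}. In this section, we split $\ord_p\beta_s$ into four nonnegative parts $\wo_p,\wh_p,\wv_p,\wz_p$, of which $\wv_p$ is auxiliary:
\[
\ord_p\beta_s=\wo_p+\wh_p+\wz_p .
\]
We put $\wo_s=\frac1{n_s}\sum_{p\in V_s}\wo_p$. We write $\wo^{(i)}$ for the sum of the $\wo_s$ over class $i$, and $\wo$ for the sum over all slopes. The same notation is used for $\wh,\wv,\wz$. In particular, $\tau_s=\wo_s+\wh_s+\wz_s$. Our goal is the following.

\begin{proposition}\label{prop:identities}
With the weights of Table \ref{tab}, and for $\{i,j,l\}=\{1,2,3\}$, we have
\[
\wo^{(i)}+\wh^{(j)}+\wh^{(l)}=2,\qquad 2\area\Newt(m)=d(\wo-2),\qquad \wo+\wh+\wv=6.
\]
\end{proposition}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|cccc}
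fiber of $t=A_s-k_s$ at $p$&$\ord_p\beta_s$&$\wo_p$&$\wh_p$&$\wv_p$&$\wz_p$\\\hline
$A_s=0$&$r$&$r$&$0$&$0$&$0$\\
$A_s\neq0$, $t\neq\pm2$&$r$&$0$&$r$&$0$&$0$\\
$t=\pm2$, parabola&$j-2$&$0$&$0$&$1-2/j$&$j-2$\\
$t=\pm2$, two lines, $j$ even&$j-1$&$0$&$1$&$1-2/j$&$j-2$\\
$t=\pm2$, two lines, $j$ odd&$j-1$&$0$&$1-1/j$&$1-1/j$&$j-2+1/j$
\end{tabular}
\medskip
\caption{The local weights. The second column defines $r$ and $j$. All weights vanish unless $p$ is a base point.}\label{tab}
\end{table}

\subsection{Resolving the Map}
Choose a finite connected set of Farey triangles whose vertices include all $s$ with $\tau_s\neq0$. Let $V$ be a smooth projective toric surface containing $V_s$ for all these vertices. We take its fan fine enough that the corresponding $H_s$ are linear and pairwise comparable on each cone. Fix one of the triangles. By Lemma \ref{lem:boundary}, $(A:B:C:1)$ is defined at every boundary point of $V$ which is not a base point, and sends it to the plane at infinity. So $\phi$ extends there to a morphism to $\overline S$, with value in $D$.

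Let $\varpi\colon\widetilde V\to V$ be a sequence of blow-ups over the base points such that $\phi$ extends to a morphism $\psi\colon\widetilde V\to\overline S$ for each of our triangles. The only curve which dominates the component $D_s$ of $D$ is $V_s$. Indeed, any other curve at infinity lies over a divisor $V_{s'}$, and either $s'\neq s$ and $A_{s'}$ is finite on it, or $A_s$ is constant on it; on $D_s$, by contrast, $A_s$ is nonconstant and all other $A_{s'}$ have poles. The map has ramification index $e_s$ along $V_s$, and it restricts to $\mu$, which has degree $n_s$. Therefore $\deg\psi=d$.

We attach two local invariants to a point $p$ of the open orbit of $V_s$. For a divisor class $\alpha$ on $\overline S$, write
\[
\psi^*\alpha=\varpi^*\varpi_*\psi^*\alpha+\sum_p\Xi_p(\alpha),
\]
where $\Xi_p(\alpha)$ is supported over $p$. The divisor $\Xi_p(\alpha)$ is determined by the degrees of $\psi^*\alpha$ on the exceptional curves over $p$. For a point $w$, let $\df_p(w)$ be the number of preimages close to $p$ of a general point close to $w$. Then
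\begin{equation}\label{eq:global}
d\,\alpha^2=(\varpi_*\psi^*\alpha)^2+\sum_p\Xi_p(\alpha)^2,\qquad
d=\#\phi^{-1}(w)+\sum_p\df_p(w)\quad(w\in S).
\end{equation}
We write $\int\cdot\,\dd\chi$ for the integral of a constructible function with respect to the Euler characteristic.

\begin{lemma}\label{lem:local}
Let $s$ be in class $1$, let $p$ lie in the open orbit of $V_s$, and put $e=e_s$. Then
\[
\Xi_p(E)^2=\Xi_p(\epsilon_1)^2=-e\,\wo_p,\qquad \Xi_p(\epsilon_2)^2=\Xi_p(\epsilon_3)^2=-e\,\wh_p,
\]
and $\int_S\df_p\,\dd\chi=e(\wo_p+\wh_p+\wv_p)$. The other classes are symmetric.
\end{lemma}

\begin{proof}
We use a triangle containing $s$ and the notation of \eqref{eq:pell}. Let $\Ocal$ be the ring of holomorphic germs at $p$. Then $t\in\Ocal$ and $U,W\in\Ocal[1/x]$. The function $U$ has a pole of order $e$, with leading coefficient $(\mu-\mu^{-1})^2\beta_s$. Let $\nu$ be the order of the polynomial $(t+k_1)^2\delta(t)$ at $t(p)$. All exceptional curves over $p$ map into the fiber over $t(p)$, and $\df_p$ is supported on this fiber.

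\smallskip
\noindent\textbf{Case 1: $t(p)\neq\pm2$.}
Here $x$ and $y=t-t(p)$ are local coordinates. Put $P_\pm=U\pm\sqrt{t^2-4}\,W$. Near the fiber, $S$ is the minimal resolution of $P_+P_-=y^\nu\cdot(\text{unit})$. By unique factorization in $\Ocal$, after choosing the square root and multiplying $x$ by a unit, we have
\[
P_+=y^r/x^e,\qquad r=\ord_p\beta_s\leq\nu .
\]
There is nothing to prove if $r=0$. Otherwise the fiber is a chain $F_0+\dots+F_\nu$. Near it, $P_+/y^i$ is a morphism to $\PP^1$ which has degree one on $F_i$ and is constant on the other components. The equation $x^e=y^r/P_+$ shows that $\df_p$ is $e$ on $F_0\cup\dots\cup F_{r-1}$ and $0$ elsewhere. This chain meets $D$ once, so $\int_S\df_p\,\dd\chi=er$.

The exceptional curves over $p$ map into the same chain. Hence
\[
\Xi_p(\alpha)=-\sum_{i<r}(\alpha\cdot F_i)\Xi^{(i)},
\]
where $\Xi^{(i)}$ is the divisor of the ideal $(y^{r-i},x^e)$ on $\widetilde V$. The number $-\Xi^{(i)}\cdot\Xi^{(i')}$ is the intersection multiplicity at $p$ of general members of the two ideals, namely $e\min(r-i,r-i')$. Thus
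\[
-\Xi_p(\alpha)^2=e\sum_{i<r}\bigl(\alpha\cdot(F_0+\dots+F_i)\bigr)^2.
\]
The description of the fibers in Section \ref{sub:surface} now gives the first two rows of the table.

\smallskip
\noindent\textbf{Case 2: $t(p)=\pm2$.}
Now $\nu=0$ for a parabola and $\nu=1$ for two lines. The restriction of $t^2-4$ to $x=0$ has a double zero at $p$. The curve $t^2=4$ is reduced because $\phi$ is \'etale. By the Morse lemma with a parameter, there are local coordinates $(x,y)$, with $V_s=\{x=0\}$, such that
\[
t^2-4=y^2-x^\kappa,\qquad\kappa\geq1.
\]
Adjoin $\sigma=\sqrt{t^2-4}$. In the normal ring $\Ocal[\sigma]$ we have $(y+\sigma)(y-\sigma)=x^\kappa$. So $\operatorname{div}x=\Gamma_++\Gamma_-$ and $\operatorname{div}(y\pm\sigma)=\kappa\Gamma_\pm$ for two prime divisors $\Gamma_\pm$.

If $\nu=1$, then $\sigma^2$ divides $U$. In both cases, \eqref{eq:pell} shows that $R=(U+\sigma W)/\sigma^\nu$ is a unit of $\Ocal[\sigma,1/x]$ whose norm is a unit of $\Ocal$. For a suitable sign of $\sigma$, we get $\operatorname{div}(x^eR)=2e\Gamma_+$. Thus $(x^eR)^\kappa$ is a unit times $(y+\sigma)^{2e}$. On $\Gamma_-$ we have $\sigma=y$, and $x^eR$ restricts to a unit times $y^{2-\nu}\beta_s$. Setting $j=\ord_p\beta_s+2-\nu$, as in the table, we conclude that
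\begin{equation}\label{eq:j}
j\kappa=2e,\qquad R=(\text{unit})\cdot(y+\sigma)^j/x^e .
\end{equation}

Let $w_\infty$ be the point where the fiber meets $D$. A nearby point of $D$ has one preimage near $p$, of multiplicity $e$, so $\df_p(w_\infty)=e$. On each affine line in the fiber, $\Omega/\dd t$ is the differential of an affine coordinate. Its pullback to $y^2=x^\kappa$ is a unit times $\dd x/xy$. Hence the branches of this curve approach $w_\infty$, and their local degrees over the fiber add up to $\kappa$.

For a small ball $\mathcal B$ around $p$, the function
\[
w\longmapsto\df_p(w)+\#(\phi^{-1}(w)\cap\mathcal B)
\]
is locally constant on the fiber away from the image of $\partial\mathcal B$. Shrinking $\mathcal B$, we see that $\df_p$ is constant on each of the $\nu+1$ affine lines. Evaluating near $w_\infty$, we see that these constants add up to $(\nu+1)e-\kappa$. By \eqref{eq:j}, this is $e(\wh_p+\wv_p)$.

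For a parabola, our four classes have degree zero on the fiber, so $\Xi_p=0$. For two lines, $\Xi_p(E)=\Xi_p(\epsilon_1)=0$, while $\Xi_p(\epsilon_2)$ and $\Xi_p(\epsilon_3)$ agree up to sign with $\Xi:=\Xi_p(\ell^+)=-\Xi_p(\ell^-)$. Let $C^\pm\subset V$ be the closure of $\phi^{-1}(\ell^\pm)$. The lines cross transversally at $w_\infty$, so the part of $\psi^*\ell^+\cdot\psi^*\ell^-$ lying over $p$ is $\df_p(w_\infty)$. That is,
\[
e=(C^+\cdot C^-)_p-\Xi^2 .
\]
If $\kappa$ is odd, then $j$ is even and there is only one branch, so $(C^+\cdot C^-)_p=0$. If $\kappa$ is even, then $W=R$ on the branches $y=\pm x^{\kappa/2}$. By \eqref{eq:j}, the values of $W$ on them differ by the factor $(-1)^j$. So $(C^+\cdot C^-)_p$ is $0$ for even $j$ and $\kappa/2=e/j$ for odd $j$. In each case $\Xi^2=-e\,\wh_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:identities}]
By (G1), some automorphism of $\CC$ over $K$ exchanges $L_i^+$ and $L_i^-$. The map $\varpi_*\psi^*$ depends only on $\phi$, which is defined over $K$, and such automorphisms act trivially on the Picard group of the toric surface $V$. Thus $\varpi_*\psi^*\epsilon_i=0$. Next, $\varpi_*\psi^*E$ is the closure of the curve $m=0$, which has self-intersection $2\area\Newt(m)$. Since $e_s=d/n_s$, the first two identities follow from \eqref{eq:global} and Lemma \ref{lem:local}. Integrating the second formula of \eqref{eq:global} over $S$ gives $6d=\chi(\TT)+d(\wo+\wh+\wv)$, and $\chi(\TT)=0$.
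\end{proof}

\section{Two Inequalities on the Farey Tessellation}\label{sec:farey}

In this section, we use only the properties of $u$ stated in Proposition \ref{prop:trop} and the fact that $\tau_s\geq0$. Put
\[
\Sigma=\sum_s\tau_s,\qquad \bar\tau_s=\Sigma-\tau_s .
\]

\begin{proposition}\label{prop:pi}
For every slope $s$, we have $\tau_s\bar\tau_s\leq\tau_sI(s)\leq\pi^2$.
\end{proposition}

\begin{proof}
Choose coordinates with $s=(1,0)$ and $u(s)=(0,-1)$, and write $u(r,1)=(f(r),g(r))$. By \eqref{eq:bend}, the derivative of this piecewise linear path jumps by $-\tau_{s'}\langle s,s'\rangle^2(f,g)$ at the point corresponding to $s'$. We call $\tau_{s'}\langle s,s'\rangle^2$ the mass at that point, so the total mass is $I(s)$. After a reflection if necessary, $f'g-fg'=1$, and near $\pm\infty$ we have
\[
f=\pm1,\qquad g=-|r|+g_\pm,\qquad g_++g_-=\tau_s .
\]
Since $u$ is a homeomorphism, $f$ has exactly one zero, which we translate to $0$. Rescaling $r$ and $g$ by a common factor preserves the product of $g_++g_-$ with the total mass. So we may assume that $f'(0)=g(0)=1$.

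For $r>0$, the function $f$ is concave and eventually constant, so $f'\geq0$ and $0<f\leq1$. Let $I_+,I_0,I_-$ be the masses on $r>0$, $r=0$, $r<0$. The function $(1-f')/f$ runs from $0$ to $1$ on $r>0$, and its jumps are the masses. The function $(g-1)/f+r-f$ runs continuously from $g'(0^+)$ to $g_+-2$. Differentiating both gives
\[
I_+=1+\int_0^\infty\frac{(1-f')f'}{f^2}\,\dd r,\qquad
g_+=2+g'(0^+)-\int_0^\infty\frac{(1-f')(1-f^2)}{f^2}\,\dd r .
\]
With $c=\sqrt{1-f^2}$, we have $(1-f')(f'-c^2)=f'(1-c)^2-(f'-c)^2$. Therefore
\[
I_++g_+\leq3+g'(0^+)+\int_0^1\frac{(1-\sqrt{1-f^2})^2}{f^2}\,\dd f=\pi+g'(0^+).
\]
Similarly, $I_-+g_-\leq\pi-g'(0^-)$. Since $g'(0^+)-g'(0^-)=-I_0$, the total mass and $g_++g_-$ have sum at most $2\pi$. Their product is thus at most $\pi^2$.
\end{proof}

The second inequality uses the integrality of slopes.

\begin{proposition}\label{prop:six}
If $\Sigma\geq6$, then one of the following holds.
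\begin{itemize}
\item[(a)] Some slope satisfies $\tau_s>2$ and $\tau_s(\bar\tau_s-2)\leq4$.
\item[(b)] We have $\Sigma=6$, and $\tau$ is supported on the vertices of two Farey triangles sharing an edge.
\end{itemize}
\end{proposition}

To prove it, we introduce some notation and a lemma. An \emph{arc} is the cone spanned by a basis $s_1,s_2$ of $\ZZ^2$. Its \emph{angle} is the angle of its image under $u$, and its \emph{weight} is the sum of the $\tau_s$ over its interior. Put $u_i=u(s_i)$ and $\lambda=|\det(u_1,u_2)|$. Let $U_i$ be the linear map which agrees with $u$ on the arc near $s_i$. If the angle is less than $\pi$, there are numbers $\alpha_1,\alpha_2$ with
\[
U_1s_2=u_2/\lambda+\alpha_1u_1,\qquad U_2s_1=u_1/\lambda+\alpha_2u_2,
\]
and we set $F(x,y)=\alpha_1x^2+2(1/\lambda-1)xy+\alpha_2y^2$.

Split an arbitrary arc at its mediant $s_0=s_1+s_2$. We use primes for the data of $(s_1,s_0)$ and double primes for those of $(s_0,s_2)$. If both parts have angle less than $\pi$, then \eqref{eq:bend} at $s_0$ reads
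\begin{equation}\label{eq:mediant}
u_1/\lambda'+u_2/\lambda''=\gamma\,u(s_0),\qquad \gamma=1-\tau_{s_0}-\alpha_2'-\alpha_1''.
\end{equation}

\begin{lemma}\label{lem:arc}
An arc of angle at most $\pi$ has weight at most $1-\lambda$. For each linear form $\ell$, with $x=\ell(u_1)$ and $y=\ell(u_2)$, it satisfies
\begin{equation}\label{eq:arc}
x\,\ell(U_1s_2)+y\,\ell(U_2s_1)-2xy\ \geq\sum_{s=is_1+js_2,\ i,j\geq1}\tau_s(ix+jy)^2 .
\end{equation}
If $\lambda>0$, the left side is $F(x,y)$.
\end{lemma}

\begin{proof}
We induct on the number of mediant subdivisions needed to reach all interior bends. If there are none, then $\lambda=1$ and both sides vanish. Otherwise, we use \eqref{eq:mediant}. Taking the determinant with $u_1$ gives $\lambda=\gamma\lambda'\lambda''$, so $\gamma\geq0$. By induction, $\lambda',\lambda''\leq1$, and $\alpha_2',\alpha_1''$ are at least the weights of the two parts. Hence the weight is at most $1-\gamma\leq1-\lambda$.

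Consider the polynomial
\[
G(w)=F'(x,w)+F''(w,y)+\tau_{s_0}w^2-(w-x-y)^2 .
\]
Its coefficient of $w^2$ is $-\gamma\leq0$, and $\ell(u(s_0))$ is a critical point by \eqref{eq:mediant}. Direct substitution shows that the value there is the left side of \eqref{eq:arc}. This value is at least $G(x+y)$, which is at least the right side by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:six}]
We first observe that (a) follows if, for some $s$ and some $0<\theta<1$,
\begin{equation}\label{eq:theta}
\bar\tau_s+\theta^2\tau_s\leq2+4\theta .
\end{equation}
Indeed, $\tau_s\leq2$ would give $\Sigma\leq6-2(1-\theta)^2<6$, and we have $4\theta-\theta^2\tau_s\leq4/\tau_s$.

Each pair of adjacent slopes bounds two arcs, whose angles add up to $2\pi$.

\smallskip
\noindent\textbf{Case 1: some pair $s_1,s_2$ bounds two arcs of angle $\pi$.}
We may assume that $u_2=-\theta u_1$ with $0<\theta\leq1$. Add \eqref{eq:arc} for the two arcs, with $x=1$ and $y=-\theta$. Using \eqref{eq:bend} at $s_1$ and $s_2$, we get
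\[
4\theta-\tau_{s_1}-\theta^2\tau_{s_2}\geq\sum\tau_s(i-\theta j)^2 .
\]
Both arcs have weight at most $1$. If $\theta<1$, this gives \eqref{eq:theta} for $s_2$. If $\theta=1$, it gives $\Sigma\leq6$, and equality forces all interior weight to lie at the two mediants. This is (b).

\smallskip
\noindent\textbf{Case 2: no arc has angle $\pi$.}
Start from any triangle. If one of its three arcs has angle greater than $\pi$, cross the corresponding edge. Nested arcs shrink to a ray, so we eventually reach a triangle $s_1,s_2,s_3$ whose arcs all have angle less than $\pi$. Let $\lambda_i\in(0,1]$ and $F_i$ belong to the arc opposite to $s_i$. Assume that $\lambda_3$ is the largest, and put $\Lambda=\lambda_1\lambda_2\lambda_3$.

We have $\sum\lambda_iu(s_i)=0$. By \eqref{eq:mediant}, $\tau_{s_i}$ and the two coefficients $\alpha$ at $s_i$ add up to $1+\lambda_i^2/\Lambda$. Set $\mathcal K(y)=2(y_1y_2+y_2y_3+y_3y_1)-\sum y_i^2$. For all $\theta_1,\theta_2,\theta_3$, it follows that
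\begin{equation}\label{eq:triangle}
\sum_i\theta_i^2\tau_{s_i}+\sum_iF_i(\theta_{i+1},-\theta_{i+2})
=\Bigl(\sum_i\theta_i\Bigr)^2-\frac{\mathcal K(\theta_1\lambda_1,\theta_2\lambda_2,\theta_3\lambda_3)}{\Lambda},
\end{equation}
with indices modulo $3$. By Lemma \ref{lem:arc}, the $F_i$ are nonnegative and the arcs have total weight at most $3-\sum\lambda_i$.

Suppose that $\theta:=(\lambda_1+\lambda_2)/\lambda_3<1$. Using $(1,1,\theta)$ in \eqref{eq:triangle}, we find
\[
\bar\tau_{s_3}+\theta^2\tau_{s_3}\leq(2+\theta)^2-\frac4{\lambda_3}+3-(1+\theta)\lambda_3\leq2+3\theta+\theta^2,
\]
because the middle expression increases with $\lambda_3\in(0,1]$. This gives \eqref{eq:theta}.

Suppose instead that $\lambda_1+\lambda_2\geq\lambda_3$. Using $(1,1,1)$, we find
\[
\Sigma+\sum_iF_i(1,-1)\leq6-\frac{\mathcal G}{\Lambda},\qquad \mathcal G=\mathcal K(\lambda)-\Bigl(6-\sum_i\lambda_i\Bigr)\Lambda .
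\]
Write $\lambda=r(l_1,l_2,1)$. The function $r(6-r(l_1+l_2+1))$ is strictly increasing on $(0,1]$, so
\[
\mathcal G/r^2\geq\mathcal K(l_1,l_2,1)-(5-l_1-l_2)l_1l_2=(1-l_1)(1-l_2)(l_1+l_2-1)\geq0,
\]
and the first inequality is strict unless $r=1$. Hence $\Sigma=6$, $\lambda_3=1$, the last product vanishes, and all $F_i(1,-1)=0$. In particular, all interior weight lies at the mediants. If $\lambda_1=1$ or $\lambda_2=1$, then two arcs have weight zero and (b) holds. Otherwise $\lambda_1+\lambda_2=1$. Since $F_i\geq0$ and $F_i(1,-1)=0$, we have $F_i=(1/\lambda_i-1)(x+y)^2$. This gives $\tau_{s_3}=\bar\tau_{s_3}=3$, and (a) holds.
\end{proof}

\section{Classification and Cluster Structure}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:identities} gives $\wo=6-2\wh$ and $\wv=\wh$, as well as $\wo_s\leq2$ for all $s$. Every row of Table \ref{tab} satisfies $\wz_p\geq2\wv_p$. Hence
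\begin{equation}\label{eq:lower}
\Sigma=6-\wv+\wz\geq6+\wv,\qquad
\bar\tau_s\geq(\wo-\wo_s)+2(\wv-\wv_s)\geq4-2\wv_s .
\end{equation}

We claim that $\wv=0$. Otherwise $\Sigma>6$, so some slope $s$ satisfies Proposition \ref{prop:six}(a). Write $\tau=\tau_s$ and $\bar\tau=\bar\tau_s$. Then $\bar\tau<4$, and \eqref{eq:lower} gives $\tau\geq8-\frac32\bar\tau$. For $\frac{10}3<\bar\tau<4$, this contradicts $\tau(\bar\tau-2)\leq4$. For $2\leq\bar\tau\leq\frac{10}3$, it gives $\tau\bar\tau\geq10$, contradicting Proposition \ref{prop:pi}. So $\bar\tau<2$.

There are $n_s$ points of $V_s$ over each of the values $t=\pm2$. At such a point, put $\eta_p=1-\wv_p\in(0,1]$. The table shows that $\wz_p=2/\eta_p-2$ for a parabola, and that $\wz_p\geq1/\eta_p-2+\eta_p$ in all cases. By (G3), one of the two fibers is a parabola. Let $\eta_1$ be the average of the $\eta_p$ for that fiber, and let $\eta_2$ be the average for the other. Then $\wv_s=2-\eta_1-\eta_2$, so \eqref{eq:lower} gives $\eta_1+\eta_2\leq\bar\tau/2<1$. By convexity,
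\[
\Sigma\geq6-\wv_s+\wz_s\geq(\eta_1+\eta_2)+\frac2{\eta_1}+\frac1{\eta_2}+\eta_2 .
\]
In particular, $\eta_2\geq1/\Sigma$. By the Cauchy--Schwarz inequality, $2/\eta_1+1/\eta_2\geq(3+2\sqrt2)/(\eta_1+\eta_2)$. As $y+(3+2\sqrt2)/y$ decreases on $(0,1]$, we obtain
\[
\Sigma\geq\frac{\bar\tau}2+\frac{6+4\sqrt2}{\bar\tau}+\frac1\Sigma .
\]
Proposition \ref{prop:pi} gives $\Sigma\bar\tau=\tau\bar\tau+\bar\tau^2<14$. Therefore
\[
\tau\bar\tau=\Sigma\bar\tau-\bar\tau^2\geq6+4\sqrt2-\frac{\bar\tau^2}2+\frac{\bar\tau^2}{14}>6+4\sqrt2-\frac{12}7>9.9>\pi^2,
\]
again contradicting Proposition \ref{prop:pi}. This proves the claim.

Now $\wh=\wv=0$, and the table shows that $\wz=0$. So the $\tau_s$ add up to $2$ in each class. Thus $\Sigma=6$, and Proposition \ref{prop:six}(b) must hold. Let $s_1,s_2$ be the ends of the shared edge. The other two vertices lie in the third class, so $\tau_{s_1}=\tau_{s_2}=2$ and $I(s_1)=I(s_2)=4$. By Propositions \ref{prop:trop} and \ref{prop:identities},
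\[
\area\Newt(A_{s_i})=2d=\area\Newt(m)\qquad(i=1,2).
\]
But $\Newt(A_{s_i})=\Newt(m)+\Newt(a_{s_i})$, and adding a polytope other than a point to a two-dimensional polygon increases its area. Hence $a_{s_1}$ and $a_{s_2}$ are monomials. By Lemma \ref{lem:entries}, Hurwitz moves make them the first two entries $a,b$. The third entry divides $a^2+k_3ab+b^2$, so we have reached a root triple.
\end{proof}

The theorem has a Cohn counterpart. Let $L=-T_m^{-1}$ and $J=\operatorname{diag}(1,-1)$. A \emph{Cohn triple of level $m$} is a triple $(P,Q,R)$ in $SL(2,\Lcal)$ which, for some numbering of the $k_i$, has traces $mp_{12}-k_1$, $mq_{12}-k_2$, $mr_{12}-k_3$ and satisfies $Q=PR-k_2L$. The map $X\mapsto LJX^{-1}J$ is the map $\psi_0$ of \cite[Section 6]{BG}. It preserves the $(1,2)$-entry and adds $mx_{12}$ to the trace. Since $JLJ=-T_m$ and $Y^{-1}+k_2I=-Y$, it turns $XYZ=T_m$ into $Q=PR-k_2L$. So it is a bijection from monodromy triples to Cohn triples, and Theorem \ref{thm:main} classifies both.

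We now return to the setting of \cite{BG}. Let the $k_i$ be nonnegative integers which are generic over $\QQ$, and let $\Lcal_\ZZ=\ZZ[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$.

\begin{corollary}\label{cor:cluster}
Every monodromy triple of level $\mathscr M$ over $\Lcal_\ZZ$ is a CMM triple, and every Cohn triple of level $\mathscr M$ over $\Lcal_\ZZ$ is a CGC triple. Consequently, each occurs at a unique vertex of a unique tree of \cite{BG}.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:entries}(2), Hurwitz moves preserve CMM triples. So it suffices to treat a root triple, say with traces $-k_1',-k_2',-k_3'$. We have
\[
\mathscr Mab=c+c'+k_1'b+k_2'a,\qquad cc'=a^2+k_3'ab+b^2 .
\]
Thus $\Newt(c)$ and $\Newt(c')$ are opposite faces of $\Newt(\mathscr Mab)$, parallel to the segment $\Newt(a+b)$. A triangle has no parallel edges, so after a Vieta jump $c$ is also a monomial. Comparing the three vertex terms in $q(a,b,c)/abc=\mathscr M$ gives $(a,b,c)=(\varepsilon_ix_{\sigma(i)})_i$ for a permutation $\sigma$ and signs $\varepsilon_i$ with product $1$. The other terms give $\varepsilon_ik_i'=k_{\sigma(i)}$. At least two parameters are positive, so all signs are $+1$, and the triple is a CMM triple. The Cohn case follows from the bijection above. The last assertion is now \cite[Theorems 4.13, 4.16, 5.9 and 5.12]{BG}.
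\end{proof}

A \emph{CMM matrix} is an element of $SL(2,\Lcal_\ZZ)$ whose $(1,2)$-entry is a cluster variable $a_s$ and whose trace is $-k_s$. Its image under $\psi_0$ is a \emph{CGC matrix}. The theorems just cited concern triples, and we can extend them to single matrices.

\begin{corollary}\label{cor:single}
Every CMM matrix belongs to a CMM triple, and every CGC matrix belongs to a CGC triple.
\end{corollary}

\begin{proof}
For the initial cluster, $\phi$ is the inclusion of the torus of $\PP^2$ in $S$. The divisor of a cluster variable $a=a_s$ is the restriction of a pair of conjugate curves $L^++L^-$. So $a$ is irreducible over $\QQ$ or a monomial. It is also primitive, because the monomial $\mu$ of Lemma \ref{lem:boundary} is then a unit of $\ZZ[z^{\pm1}]$. Thus $\Lcal_\ZZ/(a)$ is a domain or zero.

Take a cluster $\{a,b,c\}$. By \cite[Corollaries 5.8 and 5.11]{BG}, every ordering of a cluster is realized by a CMM triple. By \eqref{eq:linear}, the first matrices of triples with entries $(a,b,c)$ and $(a,c,b)$ have $(1,1)$-entries $c/b$ and $b/c$ modulo $a$. These are the two roots of $\xi^2+k_s\xi+1$. The $(1,1)$-entry of any CMM matrix containing $a$ is a root as well, so it is congruent to one of them. Conjugating that triple by a lower unipotent matrix changes this entry by an arbitrary multiple of $a$ and preserves the CMM conditions.
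\end{proof}

\section{Relationship to the Ordinary Markov Equation}\label{sec:ordinary}

We used (G3) only in the last estimate in the proof that $\wv=0$. It cannot be removed. The following example uses the power maps of a Pell surface; see \cite{Kol} for such maps.

\begin{example}\label{ex:pell}
Let $k_2=k_3=0$ and let $k_1\neq2$ be a nonnegative integer, so that (G1) and (G2) hold over $\QQ$. Put $t=\mathscr Mx_1-k_1$ and let $\mu^2=t\mu-1$. Define $b,c\in\Lcal_\ZZ$ by
\[
\frac{\mu b-c}{x_1}=\Bigl(\frac{\mu x_2-x_3}{x_1}\Bigr)^3 .
\]
Both sides have norm $-1$, which says that $q(x_1,b,c)=\mathscr Mx_1bc$. The construction in Proposition \ref{prop:root} gives a monodromy triple with entries $(x_1,b,c)$. It is defined over $\Lcal_\ZZ$, because $a=x_1$ is a unit and $XY$ has first row $(k_3+\zeta,c)$. Here $\Omega=\pm\dd\log\mu\wedge\dd\log((\mu b-c)/a)$, so this triple has $d=3$. The proof of Corollary \ref{cor:cluster} shows that root triples of level $\mathscr M$ have $d=1$. Since Hurwitz moves preserve $d$, the conclusion of Theorem \ref{thm:main} fails. For $k_1=0$, this solution also lies outside the description proposed in \cite[Conjecture 2.1]{EVW}.
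\end{example}

For arbitrary levels, our inequalities do not decide whether such powers are the only exceptions.

\begin{question}
Suppose that (G1) and (G2) hold and $k_2=k_3=0$. Is every monodromy triple with $\dim\Newt(m)\geq2$ obtained from a root triple by an odd power as in Example \ref{ex:pell}, followed by Hurwitz moves and symmetries of the equation?
\end{question}

\end{document}
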